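\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of Long's theorem on\\ unavoidable subtournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D_k$ be obtained from a directed triangle by substituting a transitive
tournament of order $k$ for each vertex. Confirming a conjecture of Fox and
Sudakov, Long showed that a tournament which is $\epsilon$-far from being
transitive contains $D_k$ once it has $\epsilon^{-Ck}$ vertices, where $C$ is
an absolute constant. We give a short, self-contained proof, with $C=290$.
\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey} finds a large monochromatic clique in any
2-colouring of the edges of a sufficiently large complete graph. Bollob\'as
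conjectured that if both colours have density at least $\epsilon$, then one
also finds $2k$ vertices on which one of the colours forms exactly a $K_k$ or
two disjoint copies of $K_k$. This was proved by Cutler and Mont\'agh
\cite{CM}, and Fox and Sudakov \cite{FS} showed that $\epsilon^{-O(k)}$
vertices are enough.

For tournaments, transitive subtournaments take the place of monochromatic
cliques. The basic fact, due to Stearns \cite{St} and to Erd\H{o}s and Moser
\cite{EM}, is that
\begin{equation}\label{EM}
\text{any $2^{k-1}$ vertices of a tournament contain a transitive set of size $k$.}
\end{equation}
(For $k\geq 2$, one of these vertices has at least $2^{k-2}$ out-neighbours
among the others, and induction applies to them.)

To force anything further, one must assume some distance from transitivity. A
tournament on $n$ vertices is \emph{$\epsilon$-far from being transitive} if
every ordering of its vertices has at least $\epsilon n^2$ \emph{backwards
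edges}, that is, edges directed from a later vertex to an earlier one. Write
$D_k$ for the tournament made of three disjoint transitive $k$-sets $X,Y,Z$
with $x\to y\to z\to x$ for all $x\in X$, $y\in Y$ and $z\in Z$. Fox and Sudakov
\cite{FS} proved that a tournament which is $\epsilon$-far from being
transitive contains $D_k$ once its order reaches
$\epsilon^{-O(k/\epsilon^2)}$. They conjectured that $\epsilon^{-O(k)}$
suffices, and this is the main theorem of Long \cite{Long}. We prove it in the
following explicit form.

\begin{thm}\label{main}
Let $\epsilon>0$ and let $k$ be a positive integer. If a tournament $T$ on
$n\geq \epsilon^{-290k}$ vertices is $\epsilon$-far from being transitive, then
$T$ contains $D_k$.
\end{thm}

We keep Long's plan, which is to pass to a subtournament in which many edges
lie in linearly many directed triangles, and then to build $D_k$ on these
edges. In \cite{Long} the first stage has three steps. Switching arguments give
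degree conditions on the intervals of an optimal ordering, an iterated density
increment produces many long backwards edges, and many of those edges are shown
to lie in many triangles. The last step requires the backwards edges to be
sparse, so the dense case is treated separately by quoting the theorem of Fox
and Sudakov.

Our contribution is Lemma \ref{heavy}, which replaces all three steps, as well
as the appeal to the Fox--Sudakov theorem, by one extremal choice and an
average over vertices. The second stage is the argument of \cite{FS,Long},
shortened by dropping the random tripartition and by using the pigeonhole
principle in place of the K\H{o}v\'ari--S\'os--Tur\'an theorem. We give it in
full, so that the proof relies only on \eqref{EM} and convexity.

Two later results are closely related. Gir\~ao and Narayanan \cite{GN} showed
that for fixed $k\geq 3$ it is enough to have
$C(k)\epsilon^{-\lceil k/2\rceil}$ vertices. Their constant $C(k)$ is
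unspecified, whereas Theorem \ref{main} is uniform in $k$. Gir\~ao, Kor\'andi
and Scott \cite{GKS} found the $k$th power of a cycle of length
$\Omega(\epsilon n)$ in place of $D_k$, when $n\geq\epsilon^{-Ck}$. Like
\cite{Long}, both papers use a density increment to obtain long backwards edges
in an optimal ordering.

\textit{Notation:} For a tournament $S$, let $|S|$ be its number of vertices
and let $S[U]$ be the subtournament induced by $U\subset V(S)$. The out- and
in-neighbourhoods of a vertex $v$ in $S$ are $N^+(v)$ and $N^-(v)$, and their
sizes are $d^+(v)$ and $d^-(v)$. We write $b(S)$ for the least number of
backwards edges in an ordering of $V(S)$, with $b(S)=0$ if $S$ is empty, and we
call an ordering attaining this minimum \emph{optimal}. Comparing an ordering
with its reverse shows that $b(S)\leq |S|^2/4$.

\section{Finding a subtournament with many heavy edges}

Call an edge of a tournament $S$ \emph{heavy in $S$} if it lies in at least
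$|S|/36$ directed triangles of $S$. To find such edges we split $S$ into the
in- and out-neighbourhoods of a vertex. This is the pivoting step of Ailon,
Charikar and Newman \cite{ACN}, and Fox and Sudakov \cite[Lemma 3.2]{FS} apply
it recursively to count directed triangles. The first part of the next
proposition comes from these papers.

\begin{prop}\label{split}
Let $S$ be a tournament on $m$ vertices.
\begin{enumerate}
\item If a vertex $v$ lies in exactly $t(v)$ directed triangles, then
\[
b(S)\leq b(S[N^-(v)])+b(S[N^+(v)])+t(v).
\]
\item We have $\sum_{v}\big(d^-(v)^{3/2}+d^+(v)^{3/2}\big)\leq \frac56 m^{5/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
List $N^-(v)$ in an optimal ordering, then $v$, then $N^+(v)$ in an optimal
ordering. The backwards edges not contained in one of the two neighbourhoods
are the edges from $N^+(v)$ to $N^-(v)$. There are exactly $t(v)$ of these,
which gives part 1.

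In any three vertices, at most one sends edges to both of the others. Hence
$\sum_v\binom{d^+(v)}{2}\leq\binom m3$. As $\sum_v d^+(v)=\binom m2\leq m^2/2$,
this gives $\sum_v d^+(v)^2\leq 2\binom m3+\binom m2\leq m^3/3$. By the
Cauchy--Schwarz inequality,
\[
\sum_v d^+(v)^{3/2}\leq \Big(\frac{m^2}{2}\cdot\frac{m^3}{3}\Big)^{1/2}
=\frac{m^{5/2}}{\sqrt6}.
\]
The same bound holds for in-degrees, and $2/\sqrt6<5/6$.
\end{proof}

We apply the proposition just once, to a subtournament $S$ maximizing
$b(S)/|S|^{3/2}$. Because the exponent is less than $2$, this subtournament is
large. Because it is greater than $1$, the two neighbourhoods of an average
vertex leave a fixed proportion of $b(S)$ unaccounted for, and directed
triangles must make up the difference.

\begin{lem}\label{heavy}
Let $T$ be an $n$-vertex tournament with $b(T)\geq\epsilon n^2>0$. Then $T$ has
a subtournament $S$ on $m\geq\epsilon^2n$ vertices such that at least
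$\epsilon m^2/36$ edges are heavy in $S$.
\end{lem}

\begin{proof}
Choose a non-empty subtournament $S$ of $T$ for which $\lambda=b(S)/|S|^{3/2}$
is largest, and put $m=|S|$ and $b=b(S)$. Comparison with $T$ gives
$\lambda\geq\epsilon n^{1/2}$, so
\[
m^2\geq b\geq\epsilon n^{1/2}m^{3/2}\geq \epsilon m^2.
\]
In particular $m\geq\epsilon^2n$.

Let $t$ be the number of directed triangles in $S$. By the choice of $S$ we
have $b(S[U])\leq\lambda|U|^{3/2}$ for all $U\subset V(S)$. Summing part 1 of
Proposition \ref{split} over $v\in V(S)$ and then using part 2, we obtain
\[
bm\leq\lambda\sum_v\big(d^-(v)^{3/2}+d^+(v)^{3/2}\big)+3t
\leq\frac56\lambda m^{5/2}+3t=\frac56 bm+3t.
\]
Thus $t\geq bm/18$.

Finally, fix an optimal ordering of $S$, and suppose that $h$ of its $b$
backwards edges are heavy in $S$. Every directed triangle contains a backwards
edge, and no edge lies in more than $m$ triangles, so
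\[
\frac{bm}{18}\leq t\leq hm+b\cdot\frac{m}{36}.
\]
Therefore $h\geq b/36\geq\epsilon m^2/36$.
\end{proof}

\section{Finding $D_k$ from the heavy edges}

It remains to show that many heavy edges force a copy of $D_k$. The following
is a version of \cite[Lemma 8]{Long}, which in turn adapts
\cite[Theorem 3.5]{FS}. The use of a matching in its proof goes back to
Nikiforov \cite{Ni}.

\begin{lem}\label{embed}
Let $\beta>0$ and let $S$ be an $m$-vertex tournament with at least $\beta m^2$
heavy edges. If $m\geq(2/\beta^2)^{36k}$, then $S$ contains $D_k$.
\end{lem}

Two of the three classes of $D_k$ will come from the next lemma, which is a
standard application of dependent random choice (see \cite{DRC} and
\cite[Lemma 3.4]{FS}).

\begin{lem}\label{drc}
Let $\beta>0$, let $d$ be a positive integer, and let $E$ be a set of at least
$\beta m^2$ edges in a tournament on $m\geq(2/\beta^2)^d$ vertices. Then there
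are disjoint transitive $d$-sets $X$ and $Y$ such that
$\overrightarrow{xy}\in E$ for all $x\in X$ and $y\in Y$.
\end{lem}

\begin{proof}
Necessarily $\beta\leq1/2$, so $m\geq 8^d$. For a set $X$ of vertices let
$\Gamma(X)=\{y:\overrightarrow{xy}\in E\text{ for all }x\in X\}$, and note that
$\Gamma(X)$ is disjoint from $X$. Call a $d$-set $X$ \emph{bad} if
$|\Gamma(X)|<2^d$.

Sample $2d$ vertices independently and uniformly at random, and let $U$ be the
set of vertices which send an edge of $E$ to every sampled vertex. A given set
$X$ lies in $U$ with probability $(|\Gamma(X)|/m)^{2d}$. By convexity,
\[
\mathbb E|U|=\sum_x\Big(\frac{|\Gamma(\{x\})|}{m}\Big)^{2d}
\geq\beta^{2d}m\geq2^d,
\]
while the expected number of bad subsets of $U$ is at most
$m^d(2^d/m)^{2d}=(4^d/m)^d\leq1$. So for some outcome, deleting a vertex from
each bad subset of $U$ leaves at least $2^d-1\geq2^{d-1}$ vertices. By
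\eqref{EM} these contain a transitive $d$-set $X$. As $X$ is not bad,
\eqref{EM} also gives a transitive $d$-set $Y\subset\Gamma(X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
Put $d=36k$; as above, $m\geq8^d$. Apply Lemma \ref{drc} to the heavy edges to
obtain $X=\{x_1,\ldots,x_d\}$ and $Y=\{y_1,\ldots,y_d\}$. For each vertex $z$
of $S$ let
\[
I(z)=\{i\in\{1,\ldots,d\}: y_i\to z\to x_i\}.
\]
Each edge $\overrightarrow{x_iy_i}$ is heavy, so
$\sum_z|I(z)|\geq dm/36=km$. The vertices with $|I(z)|<k$ contribute at most
$(k-1)m$ to this sum, and every other vertex contributes at most $d$. Hence at
least $m/d$ vertices have $|I(z)|\geq k$. By the pigeonhole principle, at least
$m/(d2^d)\geq2^d\geq 2^k$ of them have the same set $I(z)=I$, and by \eqref{EM}
these include a transitive $k$-set $Z$.

Take $J\subset I$ of size $k$. The sets $\{x_i:i\in J\}$, $\{y_j:j\in J\}$ and
$Z$ are transitive, and $x_i\to y_j\to z\to x_i$ for all $i,j\in J$ and
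$z\in Z$. These relations also show that the three sets are disjoint, so they
form a copy of $D_k$.
\end{proof}

The theorem follows by combining Lemmas \ref{heavy} and \ref{embed}.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\epsilon n^2\leq b(T)\leq n^2/4$, we have $\epsilon\leq1/4$. Put
$\beta=\epsilon/36$, so that
$2/\beta^2=2592\,\epsilon^{-2}\leq 4^6\epsilon^{-2}\leq\epsilon^{-8}$. Lemma
\ref{heavy} gives a subtournament $S$ on $m$ vertices with at least $\beta m^2$
heavy edges, where
\[
m\geq\epsilon^2n\geq\epsilon^{2-290k}\geq\epsilon^{-288k}\geq(2/\beta^2)^{36k}.
\]
By Lemma \ref{embed}, $S$ contains $D_k$, and hence so does $T$.
\end{proof}

\end{document}
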